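\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eF}{\varepsilon_F}

\begin{document}

\title{Universal BCS-BEC Crossover and Exact Topological Phase Transition in 3D Spin-Orbit Coupled Fermi Gases at a Critical Zeeman Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three dimensional Fermi gas with Rashba spin-orbit coupling $\alpha$ at the Zeeman field $\Gamma=m\alpha^2$, where the bottom of the lower band is quartic. At this field an $s$-wave attraction produces a chiral $p$-wave resonance at which the dilute gas is strongly paired, however large $\Gamma$ is compared with the Fermi energy. We solve the mean-field crossover in closed form and obtain an elementary formula for the transition from a gapped superfluid to a Weyl superfluid. For a narrow Feshbach resonance we prove that this solution is asymptotically exact. The ground state energy, momentum distribution and pair amplitude of the full many-body Hamiltonian converge to it, while the pairing gap remains a finite fraction of the Fermi energy.
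\end{abstract}
\maketitle

Feshbach resonances allow a Fermi gas to be tuned from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of molecules \cite{Review}. With spin-orbit coupling (SOC) and a Zeeman field, the same $s$-wave interaction can generate chiral $p$-wave pairing \cite{Zhang08}. Gong, Tewari and Zhang \cite{GTZ} solved the mean-field equations of the three dimensional (3D) Rashba gas numerically. They found that SOC restores pairing at large Zeeman fields, and that the field drives the superfluid into phases with topologically protected Fermi points (Weyl nodes). Later work treated phase separation \cite{Iskin}, two-body bound states \cite{Jiang,Takei}, pair fluctuations \cite{Anderson}, thermodynamic signatures \cite{Seo,Yang} and two-channel models \cite{Cui}.

Two difficulties remain. First, the restored pairing is weak: Ref.~\cite{GTZ} fits $\Delta\sim\Gamma^{-2}$ at fixed SOC and scattering length. An ordinary $p$-wave resonance does not cure this in a dilute gas, because in 3D it always carries an effective range and has no scale-invariant limit \cite{Nishida}. Second, the phase boundaries rest on uncontrolled approximations wherever pairing is strong. A narrow resonance does control mean-field theory, but ordinarily by making the gap small compared with the Fermi energy \cite{GR}.

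In this Letter we remove both difficulties at the field $\Gamma=m\alpha^2$. Let $k_0=m\alpha/\hbar$, let $n$ be the density, $a$ the scattering length, $R^*$ the range parameter of the resonance \cite{Petrov}, and $\eF$ the Fermi energy of the ideal gas in the lower band. Our main results are:

(I) Pairs at rest have a chiral $p$-wave resonance at $1/a_c=k_0[1-\ln(1+\sqrt2)]$, and for $R^*=0$ it has no length scale at low energy. There the dilute mean-field ground state is a Weyl superfluid whose gap in the plane $k_z=0$ is $0.68\,\eF$, for arbitrarily large $\Gamma/\eF$.

(II) The whole crossover has a closed-form solution. With $\kappa=1/a-1/a_c$, the gas is a Weyl superfluid for $\kappa\le0$. For $\kappa>0$ it passes from a gapped to a Weyl superfluid at
\begin{equation}
n_c=\frac{k_0}{4\pi}\,\kappa^2\,(1+2R^*\kappa).\label{nc}
\end{equation}

(III) This solution is exact for the many-body Hamiltonian in the limit $k_0R^*\to\infty$ at fixed $\kappa R^*$ and $nR^{*2}/k_0$. No ansatz for the state is made. The gap is of order $\eF$ in this limit, and the closed-channel fraction can be arbitrarily small. To our knowledge this is the first derivation of the transition that is both controlled and at strong pairing.

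\emph{Mean-field theory}: We use units $\hbar=2m=k_0=1$, so that $\alpha=\Gamma=2$. In a periodic box of volume $V$ the two-channel Hamiltonian is
\begin{align}
H&=\sum_{\bk}c_\bk^\dagger\left[k^2+\alpha(k_y\sigma_x-k_x\sigma_y)+\Gamma\sigma_z+\Gamma\right]c_\bk+\sum_\bq\left(\tfrac12q^2+\nu\right)b_\bq^\dagger b_\bq+W,\nonumber\\
W&=g\int d^3r\,\left(b^\dagger\psi_\downarrow\psi_\uparrow+\text{H.c.}\right).\label{H}
\end{align}
Atoms have momenta $|\bk|\le\Lambda$ and bosonic molecules have $|\bq|\le2\Lambda$. The conserved number $N$ counts each molecule twice. With $\int_\bk=\int d^3k/(2\pi)^3$, the scattering parameters are defined by $R^*=16\pi/g^2$ and $\nu/g^2=\int_\bk(2k^2)^{-1}-1/8\pi a$. The contact model of Ref.~\cite{GTZ} is the limit $R^*\to0$, $\Lambda\to\infty$.

In terms of $x=\sqrt{1+k_\perp^2}-1\ge0$, the two bands and the measure are
\begin{equation}
e_-=k_z^2+x^2,\qquad e_+=k_z^2+(x+2)^2,\qquad \int_\bk=\frac1{4\pi^2}\int(1+x)\,dx\,dk_z .
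\end{equation}
Near the bottom $x\simeq k_\perp^2/2$. The density of states is therefore constant, and $\eF=8\pi n$.

Let $k$ label a momentum $\bk$ together with a band, with energy $e_k$ and spinor $\chi(k)$. In the lower band $\chi\propto(-(k_y+ik_x)/(2+x),\,1)$. Then
\begin{equation}
W=\frac{g}{2\sqrt V}\sum_{k,p}v(k,p)\,b^\dagger_{\bk+\bp}c_pc_k+\text{H.c.},\qquad v(k,p)=\chi_\uparrow(k)\chi_\downarrow(p)-\chi_\downarrow(k)\chi_\uparrow(p).
\end{equation}
At fixed momenta $v$ is a unitary matrix in the band indices. The function $|v|^2$ is smooth, and is unchanged when both momenta are reversed. At $\bp=-\bk$ it equals $F^2$ within a band and $1-F^2$ between bands, where $F=k_\perp/(1+x)$. In the lower band $v(k,-k)=-(k_y+ik_x)/(1+x)$.

The pair susceptibility at threshold, and the detuning from the induced resonance, are
\begin{equation}
\Pi_0=\int_\bk\left[\frac{F^2}{4e_-}+\frac{F^2}{4e_+}+\frac{1-F^2}{e_++e_-}\right],\qquad \kappa\equiv8\pi\left(\Pi_0-\frac{\nu}{g^2}\right).
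\end{equation}
For $\Lambda\to\infty$ this gives $\kappa=1/a-1/a_c$. Integrating over $k_z$ and setting $\varrho=1+x$,
\begin{equation}
\frac1{a_c}=\int_1^\infty d\varrho\left[\frac{\varrho}{\sqrt{\varrho^2-1}}-1-\frac1{\varrho\sqrt{\varrho^2+1}}\right]=1-\ln(1+\sqrt2)\simeq0.119 .
\end{equation}
The existence of a binding threshold for $\Gamma\ge m\alpha^2$ is known \cite{Jiang,Takei}. At this field the numerical solution of Ref.~\cite{Jiang} placed it at $1/a\simeq0$.

For a uniform pair potential $\Delta=g\langle b\rangle$ and $\xi_\pm=e_\pm-\mu$, the grand potential per volume is
\[
\Omega=(\nu-2\mu)\Delta^2/g^2+\tfrac12\int_\bk(\xi_++\xi_--\mathcal E_+-\mathcal E_-).
\]
The quasiparticle energies $\mathcal E_\pm$ of Ref.~\cite{GTZ} satisfy
\[
\mathcal E_+^2+\mathcal E_-^2=\xi_+^2+\xi_-^2+2\Delta^2,\qquad \mathcal E_+\mathcal E_-=|\zeta+\Delta^2(1-F^2)|,
\]
where $\zeta=(\xi_++i\Delta F)(\xi_--i\Delta F)$. With $E_\pm=\sqrt{\xi_\pm^2+\Delta^2F^2}$ we have $|\zeta|=E_+E_-$, and so
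\begin{equation}
0\le(E_++E_-)^2+4\Delta^2(1-F^2)-(\mathcal E_++\mathcal E_-)^2\le2\Delta^2(1-\cos\arg\zeta).\label{two}
\end{equation}
The first inequality gives
\begin{equation}
\Omega\ge\Omega_1\equiv\frac{(\nu-2\mu)\Delta^2}{g^2}+\frac12\int_\bk\left[\sum_\pm(\xi_\pm-E_\pm)-\frac{2\Delta^2(1-F^2)}{E_++E_-}\right].
\end{equation}
The function $\Omega_1$ is convex in $\Delta^2$, because $E_\pm$, $\Delta^2/E_\pm$ and harmonic means of positive concave functions are concave.

Now put $D=2\Delta^2$ and let $\eF\to0$, with $\mu/\eF$, $\kappa/\eF^{1/2}$, $R^*\eF^{1/2}$ and $D/\eF^{3/2}$ fixed. The quantity $1-\cos\arg\zeta$ is $O(1)$ for $e_-\lesssim\eF$ and $O(\Delta^2F^2/e_-^2)$ elsewhere. Its integral is $O(\eF)$, so Eq.~(\ref{two}) gives $\Omega-\Omega_1=O(\eF^{5/2})$. In $\Omega_1$, the upper-band and interband terms cancel against their counterparts in $\Delta^2\Pi_0$ up to $O(\Delta^2(|\mu|+\Delta))=o(\eF^2)$. In the lower band we rescale $(x,k_z)$ by $\eF^{1/2}$, use $F^2\simeq2x$, and apply dominated convergence. The result is $\Omega=\omega+o(\eF^2)$, with
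\begin{equation}
8\pi^2\omega(\mu,D)=\int_{x>0}dx\,dk_z\left[\xi-E+\frac{Dx}{2\rho^2}\right]-\frac\pi2(\kappa+R^*\mu)D.\label{omega}
\end{equation}
Here $\rho^2=x^2+k_z^2$, $\xi=\rho^2-\mu$ and $E=\sqrt{\xi^2+Dx}$. Since $\Omega\ge\Omega_1$ and $\Omega_1$ is convex, no larger value of $\Delta$ competes with the minimum of $\omega$.

\emph{BCS-BEC crossover}: The gap and number equations, $\partial_D\omega=0$ and $n=-\partial_\mu\omega$, read
\begin{equation}
\int x\left(\frac1{\rho^2}-\frac1E\right)=\pi(\kappa+R^*\mu),\qquad\int\left(1-\frac\xi E\right)+\frac\pi2R^*D=\pi\eF .\label{gap}
\end{equation}
At $D=0$ and $\mu=-\beta^2$ the first becomes the two-body equation $\beta+R^*\beta^2=\kappa$. This is the law of an \emph{$s$-wave} resonance, although the pair has $p$-wave symmetry. The reason is that the constant density of states, weighted by $F^2\propto\sqrt{e_-}$, reproduces the density of states of free particles in 3D. The no-go arguments of Ref.~\cite{Nishida} assume a quadratic dispersion and do not apply.

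The integrals can be done because the level curves of $E-\xi$ are circles. Write $E-\xi=D/4\lambda$. Then $E^2-\xi^2=Dx$ becomes
\begin{equation}
(x-\lambda)^2+k_z^2=\lambda^2+h^2,\qquad h^2=\mu-D/8\lambda .
\end{equation}
These circles exist for $\lambda>y$, where $y$ is the positive root of
\begin{equation}
8y(y^2+\mu)=D.\label{cubic}
\end{equation}
In terms of the polar angle $\varphi$ about the center, $dx\,dk_z/E=d\lambda\,d\varphi/2\lambda$. The part of a circle with $x>0$ is $|\varphi|<\pi-\theta$. Here $\theta=0$ if $h^2\le0$, and otherwise
\[
\tan\theta=h/\lambda=8h(\mu-h^2)/D .
\]
It follows that
\[
\int\Big(1-\frac\xi E\Big)=\frac D4\int_y^\infty\frac{\pi-\theta}{\lambda^2}\,d\lambda,\qquad\int_{\lambda<L}\frac xE=\int_y^L(\pi-\theta+\tan\theta)\,d\lambda .
\]
The region $\lambda<L$ is $\rho^2<2Lx+\mu-D/8L$, and polar coordinates about the origin give $\int_{\lambda<L}x/\rho^2=\pi L+O(1/L)$. Two integrations by parts give $\int(\tan\theta-\theta)\,d\lambda=-\int\ln\cos\theta\,dh$. Equations (\ref{gap}) therefore become
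\begin{align}
\kappa+R^*\mu&=y+\frac1\pi\int_0^{\sqrt\mu}\ln\cos\theta\;dh,\label{sol1}\\
\eF&=2(y^2+\mu)(1+2R^*y)-\frac4\pi\int_0^{\sqrt\mu}h\,\theta\;dh,\label{sol2}
\end{align}
where the integrals are absent for $\mu\le0$.

Each density has exactly one solution. Indeed, $\omega$ is strictly convex in $D$, and its minimizer $D(\mu)$ is positive precisely for $\mu>-\beta^2$ (with $\beta=0$ if $\kappa\le0$). Along this branch $dn/d\mu=-\omega_{\mu\mu}+\omega_{\mu D}^2/\omega_{DD}>0$, and $n$ runs from $0$ to $\infty$.

For $R^*=0$ the crossover depends only on $\kappa/\sqrt{\eF}$. On the BEC side it is simply $\mu=\eF/2-\kappa^2$ and $D=4\kappa\eF$, reminiscent of the 2D $s$-wave solution \cite{Randeria}. For $\mu>0$ the integrals are elementary, since $D+8ih(\mu-h^2)=8\prod_j(y_j+ih)$, where $y_j$ are the three roots of Eq.~(\ref{cubic}). On resonance, in units with $\mu=1$, they give
\begin{align*}
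\pi y&=\tfrac32y\,\mathrm{arccot}\,y+\ell-3,\qquad \ell=\sqrt{1+\tfrac34y^2}\;\ln\frac{2+y^2+\sqrt{4+3y^2}}{y\sqrt{1+y^2}},\\
\eF&=2(1+y^2)-\tfrac2\pi\left[(1+\tfrac32y^2)\,\mathrm{arccot}\,y-y\ell\right].
\end{align*}
The root is $y\simeq0.172$, so that
\begin{equation}
\mu\simeq0.68\,\eF,\qquad D\simeq1.42\,\mu^{3/2}.\label{numbers}
\end{equation}
In the plane $k_z=0$ we have $E^2-\mu^2=x(x^3-2\mu x+D)\ge0$, so the gap in that plane equals $\mu$. If $\alpha$ and $a$ follow the resonance as $\Gamma$ grows at fixed density, this gap falls only as $\Gamma^{-1/2}$, and $\Delta$ only as $\Gamma^{-1/8}$.

\emph{Topological phase transition}: For $\mu<0$ the spectrum $E$ is fully gapped. For $\mu>0$ it has two nodes, at $k_\perp=0$ and $k_z=\pm\sqrt\mu$, near which $E^2\simeq4\mu\,\delta k_z^2+\Delta^2k_\perp^2$. The unit vector
\begin{equation}
\hat{\mathbf m}_\bk=(\Delta k_y,\,-\Delta k_x,\,\xi)/E\label{texture}
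\end{equation}
wraps the sphere once around each node, with opposite orientations. The nodes are therefore Weyl points of opposite charge \cite{Volovik}.

At $\mu=0$, Eqs.~(\ref{sol1}) and (\ref{sol2}) give $y=\kappa$ and $\eF=2\kappa^2(1+2R^*\kappa)$, which is Eq.~(\ref{nc}). The leading nonanalytic term in Eq.~(\ref{sol2}) is $-64\mu^{5/2}/15\pi D$. The transition is thus continuous and of order $7/2$, the exponent found for such transitions in Ref.~\cite{Yang}. The four-node phase of Ref.~\cite{GTZ} requires the upper band and does not occur at these densities.

\emph{Beyond mean-field theory}: Let $n_k=\langle c_k^\dagger c_k\rangle$. In the lower band, define the number-conserving pair amplitude
\[
P_k=\frac{g}{\Delta\sqrt V}\sum_{|\bq|\le g^2}\langle b_\bq^\dagger c_{\bq-\bk}c_\bk\rangle .
\]

\textbf{Theorem.} \emph{Fix $\Lambda>0$, $nR^{*2}>0$ and $\kappa R^*\in\mathbb R$, and let $\mu,D$ solve Eqs.~(\ref{gap}). Let $V\to\infty$ and then $g\to0$. The minimum of $\langle H\rangle/V$ over all states of mean density $n$ is $u_0+o(g^8)$, where $u_0=\omega(\mu,D)+\mu n$. In every state that attains it up to $o(g^8)$,
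\[
(2\,\mathrm{Re}P_k,\;2\,\mathrm{Im}P_k,\;1-2n_k)-\hat{\mathbf m}_\bk\to0
\]
in mean square, on each compact set of rescaled momenta $(\bk_\perp/g,\,k_z/g^2)$ that avoids the axis $k_\perp=0$.}

Here $n$ and $\mu$ are proportional to $g^4$, $\Delta$ to $g^3$, and $u_0$ to $g^8$. Atoms have $k_\perp\sim g$, while the relevant molecules have $q_\perp\sim g^2$. Each molecular mode therefore couples to many atomic modes, which suppresses fluctuations without weakening the pairing.

The proof writes $H$ as a sum of squares plus small terms. Related positivity arguments with anticommutators of composite operators appear in Refs.~\cite{SOS,CHN}. Below, $\lesssim$ hides constants independent of $g$, $V$ and the parameter $\eta$, and $\int_k$ includes the band sum.

\emph{Step 1: upper bound.} Take a coherent state of $\bq=0$ molecules with $g\langle b\rangle=\Delta$, times the Bogoliubov vacuum. It has $\langle H-\mu N\rangle/V=\Omega$ and density $-\partial_\mu\Omega$. Since $\Omega$ is concave in $\mu$, its convergence to $\omega$ implies convergence of this derivative. A shift of $\mu$ by $o(g^4)$ makes the density $n$, and the energy density is then $u_0+o(g^8)$.

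\emph{Step 2: an operator identity.} Set $E_k=(\xi_k^2+\Delta^2F^2+g^{10})^{1/2}$ in the lower band, $E_k=\xi_k$ in the upper band, and $f_k=(1-\xi_k/E_k)/2$. The term $g^{10}$ keeps all kernels bounded, so that sums become integrals uniformly as $V\to\infty$.

Divide the modes into shells labeled by powers of two, $\tau\ge\tau_0$. The lowest shell is $e_k\le\tau_0$, and the others are $\tau/2<e_k\le\tau$. Choose $\tau_0\ge2|\mu|$ of order $g^4$, so that $E_k$ is comparable to $e_k$ outside the lowest shell. Shell $\tau$ has $\lesssim\tau$ modes per volume, and on it $k_\perp,|\chi_\uparrow|\lesssim\tau^{1/4}$.

Fix $0<\eta\le1$. Call a pair $(k,p)$ \emph{slow} if
\[
|\bk_\perp+\bp_\perp|\le\eta\min(\tau_k,\tau_p)^{1/3},
\]
and \emph{fast} otherwise. Split $W=W_s+W_f$ accordingly. Let $\phi(k,p)=g\,v(k,p)/(E_k+E_p)$ for slow pairs and $\phi=0$ for fast ones, and define
\begin{equation}
Z_k=\frac1{\sqrt V}\sum_p\phi^*(k,p)\,b_{\bk+\bp}c_p^\dagger,\qquad A_k=(1-f_k)c_k+Z_k,\qquad B_k=f_kc_k^\dagger-Z_k^\dagger .
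\end{equation}
Expanding the squares, and using $\{c_k^\dagger,Z_k\}=0$ and the antisymmetry of $\phi$, we find
\begin{equation}
\sum_kE_k\big(A_k^\dagger A_k+B_k^\dagger B_k\big)=\sum_k\xi_kc_k^\dagger c_k+W_s+\sum_kE_k\big(f_k^2+\{Z_k,Z_k^\dagger\}\big).\label{id}
\end{equation}
The anticommutator has no quartic part, because
\[
\{b_\bq c_p^\dagger,\,b_{\bq'}^\dagger c_{p'}\}=\delta_{pp'}b_{\bq'}^\dagger b_\bq+\delta_{\bq\bq'}c_p^\dagger c_{p'} .
\]
Hence any operator $Y=V^{-1/2}\sum_pw_p\,b_{\bk+\bp}c_p^\dagger$ obeys
\begin{equation}
\{Y,Y^\dagger\}\le\frac1V\sum_p|w_p|^2\big(b_{\bk+\bp}^\dagger b_{\bk+\bp}+2c_p^\dagger c_p\big).\label{ac}
\end{equation}
The factor $2$ comes from the Cauchy-Schwarz inequality over the two bands that share a momentum.

Applied to Eq.~(\ref{id}), this bound produces a molecular energy shift $\Pi(\bq)$ and an atomic shift $2\sigma(p)$. With the first sum running over all pairs of total momentum $\bq$,
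\[
\Pi(\bq)=\frac1V\sum_{\bk+\bp=\bq}E_k|\phi|^2=\frac{g^2}{2V}\sum_{\rm slow}\frac{|v|^2}{E_k+E_p},\qquad\sigma(p)=\int_kE_k|\phi(k,p)|^2 .
\]

To bound $\Pi$, drop the restriction to slow pairs. For pairs in the same band, use $4/(E_k+E_p)\le1/E_k+1/E_p$ and the symmetry $k\leftrightarrow p$ to keep only $1/E_k$. For interband pairs, take $p$ in the upper band. In both cases then drop the cutoff on $\bp=\bq-\bk$. These steps are equalities at $\bq=0$. The resulting integral is even in $\bq$, and its second derivatives are $\lesssim g^2\int_k1/E_k\lesssim g$. Thus $\Pi(\bq)\le\Pi(0)+q^2/4$ for small $g$.

The rescaling that led to Eq.~(\ref{omega}), together with the gap equation, gives
\[
\nu-2\mu-\Pi(0)=o(g^4),\qquad-\int_kE_kf_k^2=\omega-D\partial_D\omega+o(g^8)=\omega+o(g^8).
\]
For a given state, introduce the nonnegative densities
\[
S=\int_kE_k\langle A_k^\dagger A_k+B_k^\dagger B_k\rangle,\qquad K=\frac1V\sum_\bq q^2\langle b_\bq^\dagger b_\bq\rangle,\qquad X=\int_p\sigma(p)\,n_p .
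\]
The molecular density is at most $n/2\lesssim g^4$. We have therefore shown that
\begin{equation}
\frac{\langle H\rangle}V-u_0\ge S+\frac K4-2X-\frac{|\langle W_f\rangle|}V-o(g^8).\label{master}
\end{equation}

\emph{Step 3: a priori bounds.} For a slow pair with $p$ in shell $\tau$,
\begin{equation}
\frac{|v(k,p)|^2}{E_k+E_p}\lesssim\frac{\tau^{1/2}}{k_z^2+\tau}+1.\label{kern}
\end{equation}
The term $1$ covers pairs that involve the upper band. For lower-band pairs, $|v|\lesssim F_k+F_p\lesssim\tau^{1/4}$. Moreover $E_k+E_p\gtrsim k_z^2+\tau$, unless both modes lie in the lowest shell. In that case $E_k+E_p\ge\Delta(F_k+F_p)$ bounds the left side by a constant times $\tau_0^{1/4}/\Delta\lesssim\tau_0^{-1/2}$.

Integrating Eq.~(\ref{kern}) over the slow partners of $p$ gives $\sigma(p)\lesssim g^2\eta^2\tau^{2/3}$. Exchanging $k$ and $p$ in Eq.~(\ref{kern}) shows that the modes $k$ in shell $\tau$ contribute $\lesssim g^2\tau^{1/2}$ to $\Pi(\bq)$.

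Let $N_\tau$ be the density of atoms in shell $\tau$. For $\tau>\tau_0$ we have $f_k\le1/2$ and $(1-f_k)c_k=A_k-Z_k$. Equation (\ref{ac}) then gives
\[
\tau N_\tau\lesssim S+X+g^6\tau^{1/2}.
\]
This also holds for $\tau=\tau_0$, since $N_{\tau_0}\lesssim\tau_0$. Insert it in $X\lesssim g^2\eta^2\sum_\tau\tau^{2/3}N_\tau$, and absorb the resulting multiple $g^{2/3}X$ on the left. We obtain
\begin{equation}
X\lesssim\eta^2\big(g^{2/3}S+g^8\big),\qquad\tau N_\tau\lesssim S+g^6\tau^{1/2}.\label{XN}
\end{equation}

Next, $W_f$ is a sum over pairs of shells $\tau\ge\tau'$ of terms $g\int b^\dagger\psi_\downarrow\psi_\uparrow+\text{H.c.}$ In each term one atomic field is restricted to each shell, and $b$ is restricted to $q_\perp>\eta\tau'^{1/3}$. The field in shell $\tau'$ has operator norm $\lesssim\tau'^{1/2}$, and the spin-up field carries an extra factor $\lesssim\tau^{1/4}$. By the Cauchy-Schwarz inequality,
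\begin{equation}
\frac{|\langle W_f\rangle|}V\lesssim\frac{gK^{1/2}}\eta\sum_{\tau'\le\tau}\tau'^{1/6}\tau^{1/4}N_\tau^{1/2}\lesssim\frac{K^{1/2}}\eta\big(g^{2/3}S^{1/2}+g^4\big).\label{fast}
\end{equation}

It suffices to consider states with $\langle H\rangle/V\le u_0+O(g^8)$. At fixed $\eta$, Eqs.~(\ref{master}), (\ref{XN}) and (\ref{fast}) imply for them
\begin{equation}
S,\,K,\,X=O(g^8),\qquad N_\tau=O(g^6\tau^{-1/2}).\label{apriori}
\end{equation}

\emph{Step 4: the fast pairs are negligible.} We now show that $\langle W_f\rangle/V=o(g^8)$ at fixed $\eta$. Write $\|O\|^2=V^{-1}\int d^3r\,\langle O^\dagger(\br)O(\br)\rangle$.

By Eq.~(\ref{apriori}), the terms of Eq.~(\ref{fast}) with $\tau'<\delta$ sum to $O(g^8\delta^{1/6}|\ln\delta|)$. It is thus enough to treat one fixed pair of shells. There $q_\perp$ is bounded below, so the term is $O(gK^{1/2}\|\nabla(\psi_\downarrow\psi_\uparrow)\|)$. Upper-band momenta $|\bk|<\delta$ may be discarded, since they change this norm by $O(\delta^{3/2}g^3)$.

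Let $\psi_t=V^{-1/2}\sum_kt_ke^{i\bk\cdot\br}c_k$, where $t$ is bounded, piecewise continuous, independent of $g$, and zero for $|\bk|$ below some $\delta>0$. It remains to prove, for any two such functions, that
\begin{equation}
\|\nabla(\psi_{t_1}\psi_{t_2})\|=o(g^3).\label{goal}
\end{equation}

Define $Z_t$ from $Z_k$ in the same way as $\psi_t$ from $c_k$. On the support of $t$, $E_k$ is bounded below and $f_k=O(g^6)$. So $S=O(g^8)$ gives
\[
\|\psi_t+Z_t\|=O(g^4),\qquad\|Z_t^\dagger\|=O(g^4).
\]
Put $s_p^*=\sum t_k\,v^*(k,p)/(e_k+e_p)$, where $\bk=-\bp$ and the sum is over the band of $k$. Because $v$ is unitary, the determinant of this $2\times2$ matrix has modulus
\[
\frac{F^2}{4e_+e_-}+\frac{1-F^2}{(e_++e_-)^2}>0 .
\]
Hence $t\mapsto s$ maps our class of functions onto itself.

Apply Eq.~(\ref{ac}) to each Fourier component of $Y=Z_t-g\,b\,\psi_s^\dagger$, whose kernel is $O(g)$. There are four contributions to $\|Y\|^2+\|Y^\dagger\|^2$.
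\begin{itemize}
\item Molecules with $|\bq|\le g$ contribute $o(g^6)$. For them all pairs involved are slow, $E_k\to e_k$, and translation is continuous in $L^2$, so the kernel has squared $L^2$ norm $o(g^2)$.
\item Molecules with $|\bq|>g$ have density at most $K/g^2$ and contribute $O(g^8)$.
\item Atoms with $|\bp|<\delta$ have $s_p=0$ and contribute $O(X)=O(g^8)$.
\item Atoms with $|\bp|\ge\delta$ have density $O(g^6)$ and contribute $O(g^8)$.
\end{itemize}
So $\|Y\|$ and $\|Y^\dagger\|$ are $o(g^3)$, and therefore
\begin{equation}
\|\psi_t+g\,b\,\psi_s^\dagger\|=o(g^3),\qquad\|b\,\psi_s\|\le\|b^\dagger\psi_s\|=o(g^2).\label{local}
\end{equation}
The second bound holds for every $s$ in the class, in particular for $s=t_1$. Since the atomic fields are bounded operators, we have, up to errors of norm $o(g^3)$,
\[
\psi_{t_1}\psi_{t_2}\simeq-g\,b\,\psi_{t_1}\psi_{s_2}^\dagger\simeq-g\,\{\psi_{t_1},\psi_{s_2}^\dagger\}\,b .
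\]
The last anticommutator is a number. It is bilinear in $t_1$ and $t_2$, and involves only pairs of opposite momenta. Apply this formula to the two terms of $\nabla(\psi_{t_1}\psi_{t_2})$. They carry the factors $i\bp$ and $-i\bp$, and cancel. This proves Eq.~(\ref{goal}).

\emph{Step 5: conclusion.} Equations (\ref{master}) and (\ref{XN}) now give
\[
\frac{\langle H\rangle}V-u_0\ge S+\frac K4-C\eta^2g^8-o(g^8),
\]
with $C$ independent of $\eta$. Letting $\eta\to0$ after $g\to0$ proves the energy formula. For states within $o(g^8)$ of the minimum it also shows that $S/g^8$, $K/g^8$ and $X/g^8$ tend to zero in this order of limits.

The definitions of $A_k$ and $B_k$ give $n_k-f_k=\mathrm{Re}\langle c_k^\dagger A_k-c_kB_k\rangle$. By the Cauchy-Schwarz inequality,
\[
\int_kE_k(n_k-f_k)^2\le S .
\]
On a compact set as in the Theorem, $E_k$ and the number of modes per volume are both of order $g^4$. Hence $n_k-f_k\to0$ in mean square. From $\langle c_k^\dagger A_k\rangle\to0$ we also get $\langle c_k^\dagger Z_k\rangle+f_k(1-f_k)\to0$.

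Finally, compare $Z_k$ with the lower-band operator
\[
Z_k^0=V^{-1/2}\phi^*(k,-k)\sum_{|\bq|\le g^2}b_\bq c^\dagger_{\bq-\bk}.
\]
On the compact set both kernels are $O(g^{-2})$ by Eq.~(\ref{kern}), and they agree up to $o(g^{-2})$ when $|\bq|\ll g^2$. Since $K=o(g^8)$, all but a density $o(g^4)$ of the molecules have such momenta. By Eq.~(\ref{ac}), the mean square of $Z_k-Z_k^0$ on the set is $o(1)+O(X/g^8)$. Now $\langle Z_k^{0\dagger}c_k\rangle=\Delta v(k,-k)P_k/2E_k$, and $f_k(1-f_k)\simeq\Delta^2F^2/4E_k^2$. Therefore $P_k-\Delta(k_y-ik_x)/2E_k\to0$, which completes the proof. $\square$

Since $nR^{*2}$ is arbitrary, it can be sent to zero afterwards, with $\kappa/\sqrt{\eF}$ fixed. The closed-channel fraction $R^*D/2\eF$ then vanishes, and the $R^*=0$ solution, including Eq.~(\ref{numbers}), becomes exact.

The Theorem concerns the limit $k_0R^*\to\infty$, and we have not proved it for a broad resonance. For the contact model, (I) and (II) are mean-field results, apart from the exact two-body threshold. The Theorem determines the energy and the equal-time correlations. It does not assert long-range order or sharp quasiparticles at finite $g$.

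\emph{Observation of topological phase transition}: The Theorem ties the transition to the momentum distribution. Close to the $k_z$ axis, the limiting occupation $f_k$ tends to zero for $n<n_c$. For $n>n_c$ it tends to one on the segment $|k_z|<\sqrt\mu$, whose ends are the Weyl nodes. The mean-field dispersion $E$ could be tested by momentum resolved photoemission \cite{Jin}, as proposed in Ref.~\cite{GTZ}.

The transition can also be driven by the Zeeman field. Up to a multiple of $N$, a change $\delta\Gamma=O(g^4)$ shifts $\nu$ by $2\delta\Gamma$ and adds $2\delta\Gamma N_\uparrow$ to $H$. By Eq.~(\ref{apriori}), $\langle N_\uparrow\rangle/V\lesssim\sum_\tau\tau^{1/2}N_\tau=O(g^6|\ln g|)$, so the latter term is negligible. The Theorem therefore holds with $\kappa\to\kappa-R^*\delta\Gamma$, and raising the field takes the gas from the gapped phase to the Weyl phase.

\emph{Experimental parameters}: For an order of magnitude, take $k_0=10\,\mu$m$^{-1}$, a typical recoil wave number, and $R^*=2\,\mu$m, the scale of the narrow $543$ G resonance of $^6$Li \cite{Hazlett}. Then $k_0R^*=20$. At $\kappa R^*=1$, Eq.~(\ref{nc}) gives $n_c\simeq6\times10^{11}$ cm$^{-3}$, where $\eF\simeq2\pi\hbar\times1.3$ kHz. The remaining ingredient is Rashba SOC with a perpendicular Zeeman field at such a resonance.

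\emph{Summary}: At $\Gamma=m\alpha^2$ the 3D Rashba gas has a chiral $p$-wave resonance that supports a strongly paired Weyl superfluid at arbitrarily low density. We solved its BCS-BEC crossover in closed form and located the topological transition at Eq.~(\ref{nc}). For a narrow Feshbach resonance we proved that the exact ground state converges to this solution.

\end{document}
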